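\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm}
\biboptions{numbers,sort&compress}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{frontmatter}

\title{Completeness of the bright-dark mixed soliton solutions of the multi-component Mel'nikov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Volterra dressing kernels, we determine all solutions of the $M$-component Mel'nikov system, with any signs of the nonlinearities, whose short waves are bounded and whose long wave comes from an irreducible Gram determinant of finite type. This class of long waves contains line solitons, multiple-pole solitons, breathers, lumps and their mixtures. Every parameter of the determinant may be an arbitrary $C^1$ function of time, and no ansatz is made for the short waves. We first construct a family of bright-dark mixed solutions whose bright amplitudes, background amplitudes and background wave numbers are free functions of time. We then prove that there are no other solutions in the class. In particular, the spectral parameters are conserved, and after a linear symmetry of the system each short wave is bright, or dark, or one of two equal components whose intensities cancel. The last case cannot occur when all the signs agree. The theorem fails if the short waves are allowed to be unbounded.
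\end{abstract}

\end{frontmatter}

\section{Introduction}

A long wave that is coupled to several short wave packets can support solitons which are bright in some components and dark in the others. Such mixed solitons are usually found from an ansatz, which leaves open whether the resulting list is complete. We study this question for the $M$-component Mel'nikov system \cite{mel1,mel2,mel3}
\begin{align}
& \ii\Phi_y=\Phi_{xx}+u\Phi,\label{sw}\\
& u_{xt}+u_{xxxx}+3(u^2)_{xx}-3u_{yy}+(\Phi S\Phi^\dagger)_{xx}=0.\label{lw}
\end{align}
Here $u$ is the real long wave, $\Phi=(\Phi^{(1)},\dots,\Phi^{(M)})$ is the row of short waves, and $S={\rm diag}(\sigma_1,\dots,\sigma_M)$ with $\sigma_k=\pm1$. A dagger denotes the conjugate transpose and an asterisk the complex conjugate.

Multi-soliton solutions go back to Mel'nikov \cite{mel3} and to Hase, Hirota, Ohta and Satsuma \cite{hase}. For every $M$ and every $S$, Han and Chen obtained bright-dark mixed $N$-soliton solutions \cite{hc1} and dark $N$-soliton solutions \cite{hc2} by reduction of the KP hierarchy. Rational solutions and mixtures of lumps, breathers and dark solitons appear in Refs.~\cite{mu,sun,rao}. Solutions with arbitrary functions of time were built by deformed binary Darboux transformations in Refs.~\cite{xiao,cdm}. For related $(1+1)$-dimensional systems, Dubrovin, Malanyuk, Krichever and Makhankov \cite{dmkm} constructed self-consistent potentials from bound states and dressed plane waves. All these results give sufficient conditions for a solution. A converse is known for static Bogoliubov--de Gennes systems \cite{taka}, but we know of none for mixed solutions of (\ref{sw})--(\ref{lw}). The difficulty is that the system has no equation for $\Phi_t$. At each instant $\Phi$ may be chosen from the infinite-dimensional space of bounded solutions of (\ref{sw}), and the spectral parameters of $u$ could in principle move.

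The aim of this paper is to prove such a converse. We take a Gram determinant of any size, with any Jordan structure, and let all its parameters depend on $t$. We assume no decay, boundary condition or functional form for the short waves, only that they are bounded. Theorem~\ref{th1} gives an explicit family of solutions that extends the one in Ref.~\cite{hc1}. Theorem~\ref{th2}, the main result, shows that this family exhausts the class. Thus the plane-wave backgrounds, the division into bright and dark components and the constancy of the spectral parameters, which are assumed in Refs.~\cite{hc1,hc2}, all follow from the equations.

Several of our tools are standard. Gram potentials and binary Darboux transformations are treated in Refs.~\cite{ms,bppp,lester}. Volterra dressing is due to Zakharov and Shabat \cite{zs}, and the source term is a squared eigenfunction symmetry \cite{oevel}. The formula in Theorem~\ref{th1} combines the time-dependent integration constants of Refs.~\cite{xiao,cdm} with the dispersion relation of Ref.~\cite{hc2}. The new part is the completeness proof. We turn (\ref{lw}) into a linear constant-coefficient equation for a kernel of finite rank, and show that boundedness makes this kernel translation invariant.

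Section 2 describes the bounded solutions of (\ref{sw}), constructs the mixed solutions and discusses their collisions. Section 3 proves completeness. Section 4 summarizes the results and their scope.

\section{Bright-dark Mixed Solutions with Arbitrary Functions of Time}

We write $L_u=\ii\partial_y-\partial_x^2-u$. The time $t$ is fixed in the first two subsections.

\subsection{Gram potentials}

Let $P$ be an $n\times n$ matrix with spectrum in ${\rm Re}\,p>0$, let $b$ be a row of length $n$, and let $R$ be an $n\times N$ matrix. Put
\begin{align}
&\varphi=b\,\ee^{Px-\ii P^2y}R,\label{phi}
\end{align}
so that $L_0\varphi=0$. We call $(\varphi,C)$ \emph{Gram data} if the $N$ entries of $\varphi$ are linearly independent and $C$ is a positive semidefinite $N\times N$ matrix. We define
\begin{align}
&\Omega=\int_{-\infty}^x\varphi^\dagger\varphi\,\dd x,\qquad G=C+\Omega,\qquad f=\det G,\qquad \chi=\varphi G^{-1},\qquad u=2(\log f)_{xx}=2(\chi\varphi^\dagger)_x.\label{gram}
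\end{align}
For each $y$ the entries of $\varphi$ lie in $V=\{h:q(\partial_x)h=0\}$, where $q$ is the characteristic polynomial of $P$. The evolution in $y$ is invertible on $V$. Hence the entries are independent for every $y$, and $\Omega>0$.

Single exponentials with $C>0$ give line solitons. Sums of exponentials give resonant solitons and breathers, and polynomial factors give multiple-pole solitons and lumps (see Ref.~\cite{lester}). The change of basis
\begin{align}
&(\varphi,C)\mapsto(\varphi g,\,g^\dagger Cg),\qquad \det g\neq0,\label{gauge}
\end{align}
does not affect $u$.

The data are \emph{irreducible} if no $v\in\ker C$ gives a single exponential $\varphi v=\ee^{px-\ii p^2y}$. This is automatic when $C>0$. If such a $v$ exists, take it as the last basis vector and form the Schur complement of $G_{NN}$. This yields the same $u$ from data of size $N-1$, with
\begin{align}
&\varphi_j\mapsto(\partial_x-p)(\partial_x+p^*)^{-1}\varphi_j,\qquad j<N.\label{remove}
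\end{align}
So every nonzero Gram potential has irreducible data.

We need some uniform estimates. For $h\in V$, the vector $(h,h_x,\dots,\partial_x^{n-1}h)$ evolves in $x$ by the companion matrix of $q$. Moreover $\int_{-\infty}^x|h|^2$ is a positive definite form in this vector, with coefficients independent of $x$. Hence there is $\varepsilon>0$ such that, for any fixed $j\geq0$ and $\ell\geq 0$,
\begin{align}
&|\partial_s^j\varphi(s)v|\lesssim\ee^{-\varepsilon(x-s)}\big(v^\dagger\Omega(x)v\big)^{1/2},\qquad s\leq x+\ell.\label{est}
\end{align}
The constant implied by $\lesssim$ is independent of $x,s,y,v$. Both it and $\varepsilon$ are uniform for $P$ in compact sets. Since $G\geq\Omega$ and $G_y=\ii(\varphi_x^\dagger\varphi-\varphi^\dagger\varphi_x)$, we get
\begin{align}
&|\varphi(s)\chi(x)^\dagger|\lesssim\ee^{-\varepsilon(x-s)}\quad(s\leq x+\ell),\qquad |\partial_x\log f|+|\partial_y\log f|\lesssim1.\label{est2}
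\end{align}
Integrating the square of (\ref{est}) gives $\Omega(x+\ell_0)\geq2\Omega(x)$ for a uniform $\ell_0$. In particular $\chi$ and $\chi_x$ decay exponentially as $x\to+\infty$, locally uniformly in $y$.

Let $\mu_j(x)$ be the ordered eigenvalues of $\Omega^{-1/2}C\Omega^{-1/2}$. Then
\begin{align*}
&|\chi C^{1/2}|\lesssim\|\Omega^{1/2}G^{-1}C^{1/2}\|=\max_j\frac{\sqrt{\mu_j}}{1+\mu_j},
\end{align*}
and $\mu_j(x+\ell_0)\leq\mu_j(x)/2$ by the min-max principle. The sum of $\sqrt{\mu_j}/(1+\mu_j)$ over $x+\ell_0\mathbb Z$ is therefore bounded by two geometric series, and
\begin{align}
&\sup_x|\chi C^{1/2}|+\int_{\mathbb R}|\chi C^{1/2}|\,\dd x\lesssim1.\label{est3}
\end{align}

\subsection{Bounded short waves}

If two rows $F_1,F_2$ solve the same equation $L_vF=0$ with a real potential $v$, the form
\begin{align*}
&\Theta(F_1,F_2)=F_1^\dagger F_2\,\dd x+\ii(F_{1,x}^\dagger F_2-F_1^\dagger F_{2,x})\,\dd y
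\end{align*}
is closed. Suppose that $F_2$ is bounded and that $F_1,F_{1,x}$ decay exponentially at one end of the $x$-axis, locally uniformly in $y$. Then the integral of $F_1^\dagger F_2$ from that end is a primitive of $\Theta$. Indeed, after an integration by parts, the average of the $\dd y$ coefficient over $[x,x+1]$ tends to zero there.

If $L_0\psi=0$ and $\dd w=\Theta(\varphi,\psi)$, then
\begin{align*}
&L_u(\chi w)=(L_u\chi)w-2(\chi\varphi^\dagger)_x\psi=(L_u\chi)w+L_u\psi.
\end{align*}
The choice $\psi=\varphi$, $w=G$ gives $L_u\chi=0$, and then $L_u(\psi-\chi w)=0$ in general. In the same way, $L_u\Phi=0$ and $\dd m=\Theta(\chi,\Phi)$ imply $L_0(\Phi+\varphi m)=0$. These are the binary Darboux transformation and its inverse \cite{ms}.

For $h$ of at most polynomial growth at $x=-\infty$, put
\begin{align*}
&\cT h=h-\chi\int_{-\infty}^x\varphi^\dagger h\,\dd x.
\end{align*}
For fixed $y$, a scalar function $h$ and a constant column $c$, we have
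\begin{align}
&\cT h+\chi c=0\quad\Longrightarrow\quad h=\varphi v,\quad c=-Cv\quad\text{for a constant column }v.\label{inj}
\end{align}
To see this, set $v=G^{-1}(\int_{-\infty}^x\varphi^\dagger h-c)$. Then $h=\varphi v$ and $v_x=G^{-1}\varphi^\dagger(h-\varphi v)=0$, so $Gv=\Omega v-c$. If $h$ is bounded, (\ref{inj}) forces $v=0$, hence $h=0$ and $c=0$. In particular the entries of $\chi$ are linearly independent.

Now let $\Phi$ be any smooth bounded solution of $L_u\Phi=0$ on $\mathbb R^2$, and define
\begin{align}
&m=-\int_x^\infty\chi^\dagger\Phi\,\dd x,\qquad\psi=\Phi+\varphi m.\label{m}
\end{align}
Then $L_0\psi=0$. By (\ref{est2}), $|\varphi(s)m(x)|\lesssim\|\Phi\|_\infty$ for $s\leq x$. Thus $\psi$ is bounded, and $\Omega m\to0$ as $x\to-\infty$. Since $(Gm)_x=\varphi^\dagger\psi$, there is an $N\times M$ matrix $c$, independent of $x$, such that
\begin{align}
&Gm=w:=\int_{-\infty}^x\varphi^\dagger\psi\,\dd x-c,\qquad\Phi=\psi-\chi w=\cT\psi+\chi c.\label{dec}
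\end{align}
Applying $L_u$ gives $\chi c_y=0$, so $c$ is constant. Letting $x\to-\infty$ gives $c=C^{1/2}\int_{\mathbb R}(\chi C^{1/2})^\dagger\Phi\,\dd x$. Together with (\ref{est2}), (\ref{est3}) and (\ref{inj}), this proves the following lemma.

\begin{lemma}\label{lem}
The bounded solutions of $L_u\Phi=0$ are exactly the functions $\Phi=\cT\psi+\chi c$, where $\psi$ is a bounded solution of $L_0\psi=0$ and $\ran c\subset\ran C$. The pair $(\psi,c)$ is unique. If $c=C^{1/2}d$ with $\ran d\subset\ran C$, then $\|\Phi\|_\infty\lesssim\|\psi\|_\infty+\|d\|\lesssim\|\Phi\|_\infty$.
\end{lemma}

We call a component \emph{bright} if its $\psi$ vanishes. We call it \emph{dark} if it is a nonzero multiple of $\cT\ee^{\ii(\alpha x+\alpha^2y)}$ with $\alpha$ real.

\subsection{Mixed solution}

Let $J$ be an open time interval containing $0$. A \emph{$C^1$ family} of Gram data is one in which $b,P,R,C$ are $C^1$ functions on $J$. A function on $\mathbb R^2\times J$ is called \emph{admissible} if it is continuous, smooth in $(x,y)$, and bounded on $\mathbb R^2\times J'$ for every compact $J'\subset J$.

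At fixed $t$, introduce an auxiliary time $\tau$ by $\varphi_\tau=-4\varphi_{xxx}$ and $C_\tau=0$. The potential (\ref{gram}) then satisfies the KP-I equation $u_{x\tau}+u_{xxxx}+3(u^2)_{xx}-3u_{yy}=0$. This is the classical Grammian solution; see Ref.~\cite{nak} or \cite[Section 2]{lester}. With $\delta=\partial_t-\partial_\tau$, equation (\ref{lw}) is therefore equivalent to
\begin{align}
&\big[\delta u+(\Phi S\Phi^\dagger)_x\big]_x=0.\label{lw2}
\end{align}

Let $\psi$ be an admissible solution of $L_0\psi=0$, and let $c(t)$ be continuous. Suppose that for every $t$
\begin{align}
&\psi(x,y,t)S\psi(x',y,t)^\dagger=a(x-x',t),\qquad a(r,t)=\sum_l\kappa_l(t)\ee^{\ii\alpha_l(t)r},\qquad cS\psi^\dagger=0,\label{cond}
\end{align}
where the sum is finite and $\kappa_l,\alpha_l$ are real. For example, we may put $\psi^{(l)}=\rho_l(t)\ee^{\ii\theta_l}$ in some components, with $\theta_l=\alpha_l(t)x+\alpha_l(t)^2y$ and arbitrary continuous $\rho_l,\alpha_l$, and let the corresponding columns of $c$ vanish. In the other components we put $\psi^{(k)}=0$. Then $\kappa_l=\sigma_l|\rho_l|^2$.

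Write $(a*\varphi)(x)=\int_0^\infty a(r,t)\varphi(x-r)\,\dd r$, and suppose that
\begin{align}
&2\delta\varphi=a*\varphi.\label{evol}
\end{align}
This says that $\varphi_t=\omega(\partial_x,t)\varphi$, where
\begin{align}
&\omega(p,t)=-4p^3+\frac12\int_0^\infty a(r,t)\ee^{-pr}\dd r=-4p^3+\frac12\sum_l\frac{\kappa_l(t)}{p-\ii\alpha_l(t)}.\label{omega}
\end{align}
The function $\omega$ is analytic in ${\rm Re}\,p>0$ and continuous in $t$.

By (\ref{cond}) and (\ref{evol}), the matrix $w$ in (\ref{dec}) satisfies $\psi Sw^\dagger=a*\varphi=2\delta\varphi$. Hence $(wSw^\dagger)_x=2\delta(\varphi^\dagger\varphi)$, and integration from $-\infty$ gives
\begin{align}
&2\delta G-wSw^\dagger=2C_t-cSc^\dagger.\label{Z}
\end{align}
On the other hand, $(G^{-1})_x=-\chi^\dagger\chi$ and $w_x=\varphi^\dagger\psi$ give
\begin{align*}
&\Phi S\Phi^\dagger=\psi S\psi^\dagger-\partial_x\tr(G^{-1}wSw^\dagger).
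\end{align*}
If $2C_t=cSc^\dagger$, the right-hand side equals $a(0,t)-2\partial_x\delta\log f$, and (\ref{lw2}) holds. With Lemma~\ref{lem}, we have proved the following result.

\begin{theorem}\label{th1}
Let constant $b,P,R,C_0$ define Gram data. Let $\psi$ be an admissible solution of $L_0\psi=0$, let $c(t)$ be continuous with $\ran c(t)\subset\ran C_0$, and assume (\ref{cond}). Put
\begin{align}
&\varphi=b\exp\Big(Px-\ii P^2y+\int_0^t\omega(P,s)\,\dd s\Big)R,\qquad C=C_0+\frac12\int_0^tcSc^\dagger\,\dd s,\label{sol1}
\end{align}
and suppose that $C(t)$ is positive definite on $\ran C_0$ for $t\in J$. Then
\begin{align}
&u=2(\log f)_{xx},\qquad f=\det G,\qquad
\Phi^{(k)}=\frac1f\left|\begin{array}{cc}G&\int_{-\infty}^x\varphi^\dagger\psi^{(k)}\dd x-c^{(k)}\\[2pt] \varphi&\psi^{(k)}\end{array}\right|\label{sol2}
\end{align}
is a nonsingular solution of (\ref{sw})--(\ref{lw}) on $\mathbb R^2\times J$, and $\Phi$ is admissible. Here $c^{(k)}$ is the $k$th column of $c$.
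\end{theorem}

\subsubsection{One-soliton solution}

Take $\psi$ as in the example after (\ref{cond}). Let $N=1$, $C>0$ and $\varphi=\ee^\xi$, where $\xi=px-\ii p^2y+\int_0^t\omega(p,s)\dd s$. Subscripts $R$ and $I$ denote real and imaginary parts. With $z=\xi_R-\frac12\log(2p_RC)$ and $d=c/\sqrt C$, the long wave and the bright and dark components are
\begin{align}
&u=2p_R^2\sech^2z,\qquad\Phi^{(k)}=\sqrt{\frac{p_R}2}\,d^{(k)}\ee^{\ii\xi_I}\sech z,\qquad
\Phi^{(l)}=\rho_l\ee^{\ii\theta_l}\Big[1-\frac{p_R(1+\tanh z)}{p^*+\ii\alpha_l}\Big].\label{one}
\end{align}
The functions $c,\rho_l,\alpha_l$ control the position of the soliton, while its height and slope stay fixed.

\subsubsection{$N$-soliton solution}

Let $\varphi_j=\ee^{\xi_j}$ with $p_{1I}<\dots<p_{NI}$, and let $C>0$. Fix $t$ and keep $\xi_{jR}$ bounded. As $y\to+\infty$, the $\xi_{iR}$ with $i\in\mathcal I=\{i>j\}$ tend to $+\infty$, and those with $i<j$ tend to $-\infty$. As $y\to-\infty$ the roles are reversed and $\mathcal I=\{i<j\}$.

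For $i\in\mathcal I$, divide the $i$th columns of both determinants in (\ref{sol2}) by $\ee^{\xi_i}$ and the $i$th rows by $\ee^{\xi_i^*}$. The entries of $C$ and $c$ carrying these indices tend to zero, and the rescaled $G$ stays uniformly positive definite. We can then eliminate these indices as in (\ref{remove}). This multiplies $\ee^{\xi_j}$ by $\beta(p_j)$ and $\ee^{\ii\theta_l}$ by $\beta(\ii\alpha_l)$, where $\beta(k)=\prod_{i\in\mathcal I}(k-p_i)/(k+p_i^*)$.

Let $C'$ and $c'$ be the remaining parts of $C$ and $c$. Up to $o(1)$, what is left of $G$ is $C'$ with $|\beta(p_j)|^2\ee^{2\xi_{jR}}/(2p_{jR})$ added to its $jj$ entry. Inverting this rank-one perturbation gives (\ref{one}), up to a shift and constant phases, with $d$ replaced by the row $(C'^{-1}c')_j/\sqrt{(C'^{-1})_{jj}}$.

Write $C=U_+U_+^\dagger=U_-U_-^\dagger$, where $U_+$ is lower triangular, $U_-$ is upper triangular, and both have positive diagonals. The rows just found are those of $d_\pm=U_\pm^{-1}c$ for $y\to\pm\infty$. Hence
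\begin{align}
&d_+=U_+^{-1}U_-\,d_-,\label{coll}
\end{align}
and $U_+^{-1}U_-$ is unitary. For $N=2$ it is
\begin{align*}
&\begin{pmatrix}\sqrt{1-|s|^2}&s\\-s^*&\sqrt{1-|s|^2}\end{pmatrix},\qquad s=\frac{C_{12}}{\sqrt{C_{11}C_{22}}}.
\end{align*}
Since $C_0$ and $c(0)$ can be chosen independently, solitons can exchange intensity even with a single bright component. On a zero background such effects go back to Mel'nikov \cite{mel2}. The need for two bright components found in Ref.~\cite{hc1} is thus a property of the subfamily considered there, which we now identify.

\subsubsection{The solutions of Han and Chen}

In Ref.~\cite{hc1} the quantities $\kappa_l,\alpha_l$ are constant, and the bright parameters form a constant $N\times M$ matrix $\gamma$ with zero columns in the dark components. The tau function is $\det(I+H\Omega)$, where
\begin{align*}
&\Omega_{ij}=\frac{\ee^{\xi_i^*+\xi_j}}{p_i^*+p_j},\qquad\xi_j=p_jx-\ii p_j^2y-8p_j^3t+\xi_{j0},\qquad
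\Lambda H+H\Lambda^\dagger=\tfrac12\gamma S\gamma^\dagger,\qquad\Lambda={\rm diag}\big(\omega(p_j)+8p_j^3\big).
\end{align*}
For distinct $p_j$ with ${\rm Re}\,p_j>0$ and for $H>0$, that solution is (\ref{sol1})--(\ref{sol2}) with
\begin{align*}
&C=\ee^{\Lambda^\dagger t}H^{-1}\ee^{\Lambda t},\qquad c=\ee^{\Lambda^\dagger t}H^{-1}\gamma.
\end{align*}
The equation for $H$ is exactly $2C_t=cSc^\dagger$. So $c$ is exponential in time there, and $C_0$ is tied to the amplitudes.

Our sign conditions on $P$ and $C$ lose none of these tau functions that are free of zeros. Let $H$ be any Hermitian matrix, and let the $p_j$ be distinct with $p_i^*+p_j\neq0$. Split the indices into blocks $1$ and $2$ according as ${\rm Re}\,p_j>0$ or ${\rm Re}\,p_j<0$, with projections $\Pi_1,\Pi_2$. Then $\det(I+H\Omega)=\det\Omega_{22}\,\det(Z_1+Z_2\Omega')$, where
\begin{align*}
&\Omega'=\begin{pmatrix}\Omega_{11}-\Omega_{12}\Omega_{22}^{-1}\Omega_{21}&\Omega_{12}\Omega_{22}^{-1}\\ \Omega_{22}^{-1}\Omega_{21}&-\Omega_{22}^{-1}\end{pmatrix},\qquad Z_1=\Pi_1+H\Pi_2,\qquad Z_2=H\Pi_1-\Pi_2.
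\end{align*}
The factor $\det\Omega_{22}$ is a single exponential. Differentiation gives $\Omega'=\int_{-\infty}^x\varphi'^\dagger\varphi'$, where $\varphi'=(\varphi_1-\varphi_2\Omega_{22}^{-1}\Omega_{21},\varphi_2\Omega_{22}^{-1})$ has exponents $p_j$ in block $1$ and $-p_j^*$ in block $2$. The matrix $Z_1Z_2^\dagger$ is Hermitian and $(Z_1,Z_2)$ has rank $N$. Row reduction therefore turns $\det(Z_1+Z_2\Omega')$ into a constant multiple of $\det(C+R^\dagger\Omega'R)$, where $C$ is Hermitian and the columns of $R$ are an orthonormal basis of $\ran Z_2^\dagger$. As $x$ increases, $C+R^\dagger\Omega'R$ goes from $C$ to a positive definite matrix. Its determinant has no zero exactly when $C\geq0$.

\section{Completeness of the Bright-dark Mixed Solutions}

Throughout this section $(u,\Phi)$ solves (\ref{sw})--(\ref{lw}), the function $\Phi$ is admissible, and $u$ comes from an arbitrary $C^1$ family of Gram data. Define $m,\psi,c$ by (\ref{m}) and (\ref{dec}). By dominated convergence and Lemma~\ref{lem}, $\psi$ is admissible and $c$ is continuous. We shall derive (\ref{cond}) and (\ref{sol1}).

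\subsection{Reduction to a linear equation}

We identify a smooth kernel $Y(x,x';y)$, defined for all real $x,x'$, with the operator $h\mapsto\int_{x_0}^xY(x,s)h(s)\,\dd s$. Here $x_0$ is arbitrary and $h$ vanishes near $x=x_0$. Composition is given by
\begin{align*}
&(YY')(x,x')=\int_{x'}^xY(x,s)Y'(s,x')\,\dd s,
\end{align*}
and the involution $Y^\sharp(x,x')=-Y(x',x)^*$ reverses products. Integration by parts gives
\begin{align}
&L_uY-YL_v=-2\frac{\dd}{\dd x}Y(x,x)+\big[\ii Y_y-Y_{xx}+Y_{x'x'}-(u(x)-v(x'))Y\big].\label{comm}
\end{align}
The first term on the right is a multiplication operator and the bracket is a kernel. Such a decomposition is unique.

Define
\begin{align*}
&K(x,x')=-\chi(x)\varphi(x')^\dagger,\qquad T=1+K,\qquad Q(x,x')=\Phi(x)S\Phi(x')^\dagger.
\end{align*}
We have $KK^\sharp=-\chi(x)[G(x)-G(x')]\chi(x')^\dagger=-K-K^\sharp$. Likewise $(G^{-1})_x=-\chi^\dagger\chi$ gives $K^\sharp K=-K-K^\sharp$. Thus $T^{-1}=1+K^\sharp=T^\sharp$. Formula (\ref{comm}) yields
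\begin{align*}
&L_uT=TL_0,\qquad L_uQ-QL_u=-2(\Phi S\Phi^\dagger)_x.
\end{align*}
Applying $\delta$ to the first identity gives $L_u\,\delta K-\delta K\,L_0=(\delta u)T$.

Now define a kernel $A$ by
\begin{align}
&TA=QT-2\delta K.\label{A}
\end{align}
It is smooth in $(x,x',y)$ and jointly continuous in all variables. By (\ref{lw2}), the function $\vartheta=\delta u+(\Phi S\Phi^\dagger)_x$ is independent of $x$, so it commutes with $T$. The identities above give $L_0A-AL_0=-2\vartheta$. By (\ref{comm}), this implies
\begin{align}
&\ii A_y=A_{xx}-A_{x'x'},\qquad\frac{\dd^2}{\dd x^2}A(x,x)=0.\label{free}
\end{align}
Also $Q^\sharp=-Q$ and $(T^{-1}\delta T)^\sharp=\delta(T^{-1})T=-T^{-1}\delta T$. Hence
\begin{align}
&A(x',x)=A(x,x')^*.\label{herm}
\end{align}

\subsection{Translation invariance}

By a strip we mean a set $|x-x'|\leq\ell$, $y\in\mathbb R$. By (\ref{est2}) and admissibility, $K$, $K^\sharp$ and $Q$ are bounded on strips, locally uniformly in $t$. The same holds for $K_\tau$. Indeed, (\ref{est}) bounds $\varphi_\tau(s)G(x)^{-1/2}$ for $s\leq x+\ell$, and it also bounds $G^{-1/2}G_\tau G^{-1/2}$. No such bound is yet available for $K_t$, because the data move arbitrarily. We proceed in three steps.

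\medskip\noindent\emph{Step 1. For a dense set of times, $K_t=O((1+|x|+|y|)^{n_0})$ on strips, where $n_0=2nN$.}

The number of distinct eigenvalues of $P(t)$ is bounded and lower semicontinuous, so it is locally constant on an open dense set. On this set the eigenvalues and the Riesz projections are locally $C^1$. Let $\mathbf z=(x,y,r)$, and let $F$ be either $f(x,y)$ or $f(x,y)K(x,x-r;y)$. Locally on this set of times, $F$ is a finite sum
\begin{align*}
&F=\sum_j\gamma_j(t)\,\pi_j(\mathbf z)\,\ee^{\mathbf k_j(t)\cdot\mathbf z},
\end{align*}
where $\gamma_j$ and $\mathbf k_j$ are $C^1$ and the $\pi_j$ are monomials of degree less than $n_0$.

A $C^1$ function has only countably many zeros at which its derivative is nonzero. Discard all such zeros of the components of the differences $\mathbf k_i-\mathbf k_j$, and of the sums of the $\gamma_j$ over subsets of indices. At a remaining time, equal exponents have equal derivatives, and vanishing sums of coefficients have vanishing derivatives. Hence every exponent that occurs in $F_t$ also occurs in $F$, with a nonzero polynomial coefficient.

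Fix such a time and an exponent $\mathbf k$ that occurs in $F$. There is a differential operator $D$ with constant coefficients such that $DF=\ee^{\mathbf k\cdot\mathbf z}$. It is obtained by annihilating the other exponents and then differentiating the remaining polynomial down to a constant. The translates of $F$ span a finite-dimensional space, on which all norms are equivalent. Therefore, for bounded $r$,
\begin{align*}
&|\ee^{\mathbf k\cdot\mathbf z}|=|DF(\mathbf z)|\lesssim\sup_{|\mathbf z'-\mathbf z|\leq1}|F(\mathbf z')|\lesssim f(x,y).
\end{align*}
The last inequality uses both parts of (\ref{est2}), and the constants here may depend on $t$. It follows that $|F_t|\lesssim(1+|x|+|y|)^{n_0}f$. The claim follows from $fK_t=(fK)_t-f_tK$.

\medskip\noindent\emph{Step 2. For every $t$, the function $A(x,x-r)$ is a polynomial in $x$ of degree at most $n_0$.}

Take a time from Step 1 and put $\mathcal A(X,y,r)=A(X+\frac r2,X-\frac r2;y)$. By (\ref{A}), $\mathcal A=O((1+|X|+|y|)^{n_0})$ for bounded $r$. By (\ref{free}), $\ii\mathcal A_y=2\mathcal A_{Xr}$. Let $\hat{\mathcal A}(k,\eta,r)$ be the distributional Fourier transform in $(X,y)$. On the set $k\neq0$ it satisfies
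\begin{align*}
&\partial_r\big(\ee^{-\ii\eta r/(2k)}\hat{\mathcal A}\big)=0.
\end{align*}
At $r=0$ it vanishes on this set, by the second equation in (\ref{free}). Hence $\hat{\mathcal A}$ is supported in $k=0$ for every $r$. Pairing with test functions of $y$ shows that $\mathcal A$ is a polynomial in $X$, of degree at most $n_0$ by the growth bound.

This property passes to pointwise limits, so it holds for all $t$. Thus
\begin{align}
&A(x,x-r)=\sum_{j=0}^{n_0}x^ja_j(r,y,t),\label{poly}
\end{align}
and the $a_j$ are continuous by Lagrange interpolation.

\medskip\noindent\emph{Step 3. All $a_j$ with $j\geq1$ vanish.}

Write (\ref{A}) as $TA=QT+2K_\tau-2K_t$ and integrate over $[t_1,t_2]\subset J$. The last term contributes only the values of $K$ at $t_1$ and $t_2$. Hence
\begin{align}
&\int_{t_1}^{t_2}\Big[A(x,x-r)+\int_0^rK(x,x-r+s)A(x-r+s,x-r)\,\dd s\Big]\dd t\label{avg}
\end{align}
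is bounded in $x$ for fixed $r$ and $y$. Suppose that $j\geq1$ and that $a_i\equiv0$ for all $i>j$. Insert (\ref{poly}) in (\ref{avg}), divide by $x^j$ and let $x\to\infty$. Since $K$ is bounded on strips,
\begin{align*}
&\Big|\int_{t_1}^{t_2}a_j(r,y,t)\,\dd t\Big|\lesssim\int_{t_1}^{t_2}\Big|\int_0^r|a_j(s,y,t)|\,\dd s\Big|\,\dd t,
\end{align*}
uniformly for $r,t_1,t_2$ in compact sets. Divide by $t_2-t_1$ and let $t_2\to t_1$. We get $|a_j(r)|\lesssim|\int_0^r|a_j(s)|\dd s|$, so $a_j\equiv0$ by Gronwall's inequality.

By downward induction only $a_0$ survives. The first equation in (\ref{free}) shows that it does not depend on $y$. We have proved that
\begin{align}
&A(x,x';y,t)=a(x-x',t)\label{inv}
\end{align}
for some function $a$.

\subsection{Separation of exponents}

Fix $y$ and a time at which the data are irreducible. Each of $K,K^\sharp,Q,\delta K$ is a finite sum of products $F_1(x)F_2(x')$. Composition preserves this property, because $\int_{x'}^x=\int_0^x-\int_0^{x'}$. So $A$ has it too, and the translates of $a$ span a finite-dimensional space. This space is closed under differentiation, so $a$ solves a linear differential equation with constant coefficients. Thus
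\begin{align*}
&a(r)=\sum_\lambda a_\lambda(r)\ee^{\lambda r},
\end{align*}
with finitely many nonzero polynomials $a_\lambda$. By (\ref{herm}), the set of exponents is invariant under $\lambda\mapsto-\lambda^*$.

From $m_x=\chi^\dagger\Phi$ and $\psi=\Phi+\varphi m$ we get $(QT)(x,x')=\Phi(x)S[\psi(x')^\dagger-m(x)^\dagger\varphi(x')^\dagger]$. Equation (\ref{A}) now reads
\begin{align}
&a(x-x')-\chi(x)\int_{x'}^x\varphi(s)^\dagger a(s-x')\,\dd s\nonumber\\
&\qquad=\Phi(x)S\psi(x')^\dagger+\big(2\delta\chi-\Phi Sm^\dagger\big)(x)\,\varphi(x')^\dagger+2\chi(x)\,\delta\varphi(x')^\dagger.\label{key}
\end{align}
Regard this as an identity in $x'$ for fixed $x$. Every term other than $\Phi(x)S\psi(x')^\dagger$ is an exponential polynomial, so this term is one too. It is bounded, so it has only imaginary exponents, with constant coefficients. The last two terms have only exponents with positive real part.

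On the left, a term of $a$ with ${\rm Re}\,\lambda<0$ produces only exponents with positive real part. For a term with ${\rm Re}\,\lambda\geq0$, write $\int_{x'}^x=\int_{-\infty}^x-\int_{-\infty}^{x'}$. The second integral again has only exponents with positive real part. What remains is
\begin{align}
&\cT\big[a_\lambda(\cdot-x')\ee^{\lambda\,\cdot}\big](x)\;\ee^{-\lambda x'}.\label{piece}
\end{align}
The factor in front of $\ee^{-\lambda x'}$ is a polynomial in $x'$. Its coefficient of degree $\deg a_\lambda$ is a nonzero multiple of $\cT\ee^{\lambda x}$. By (\ref{inj}) and irreducibility, $\cT\ee^{\lambda x}\not\equiv0$.

The right-hand side of (\ref{key}) has no exponent with negative real part. Hence no $\lambda$ has ${\rm Re}\,\lambda>0$, and by symmetry none has ${\rm Re}\,\lambda<0$. For imaginary $\lambda$ the polynomial in (\ref{piece}) must be constant in $x'$, so $\deg a_\lambda=0$. Therefore $a(r)=\sum_l\kappa_l\ee^{\ii\alpha_lr}$ with real $\alpha_l$, and the $\kappa_l$ are real by (\ref{herm}).

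The left-hand side of (\ref{key}) is now $\cT[a(\cdot-x')](x)+\chi(x)(a*\varphi)(x')^\dagger$. Separating the imaginary exponents from the others gives
\begin{align}
&\Phi(x)S\psi(x')^\dagger=\cT[a(\cdot-x')](x),\label{s1}\\
&\chi(x)\,(2\delta\varphi-a*\varphi)(x')^\dagger=\big(\Phi Sm^\dagger-2\delta\chi\big)(x)\,\varphi(x')^\dagger.\label{s2}
\end{align}
Insert $\Phi=\cT\psi+\chi c$ in (\ref{s1}). Then apply (\ref{inj}) to the bounded function $\psi(\cdot)S\psi(x')^\dagger-a(\cdot-x')$ and the column $cS\psi(x')^\dagger$. Both vanish, which is exactly (\ref{cond}).

\subsection{Evolution of the Gram data}

Assume now that the data are irreducible at $t=0$. Reducibility means that $Cv=0$ and $\varphi_xv=p\varphi v$ for some unit vector $v$ and some eigenvalue $p$ of $P$. By compactness, this is a closed condition on $t$. Let $J_0\subset J$ be the largest open interval containing $0$ on which the data are irreducible.

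The entries of $\chi$ are independent. So (\ref{s2}) at $y=0$ gives, for $t\in J_0$,
\begin{align}
&2\delta\varphi-a*\varphi=2\varphi\,\Gamma(t)\label{Gamma}
\end{align}
with an $N\times N$ matrix $\Gamma$. Both sides are exponential polynomials annihilated by $L_0$, so (\ref{Gamma}) holds for all $y$. Recall that $a(r,t)=\psi(r,0,t)S\psi(0,0,t)^\dagger$ on $J_0$, that $\psi$ is admissible on $J$, and that the entries of $\varphi$ are independent throughout $J$. Hence $\Gamma$ is continuous and extends continuously to the closure $\bar J_0$ of $J_0$ in $J$.

Solve $g_t=-\Gamma g$, $g(0)=I$ on $\bar J_0$, and make the change (\ref{gauge}). It leaves $u,K,\cT,\psi,A$ unchanged and replaces $c$ by $g^\dagger c$. In the new basis $\Gamma=0$, which is (\ref{evol}).

Equation (\ref{s2}) now gives $\Phi Sm^\dagger=2\delta\chi$. Substitute $m=G^{-1}w$, $\Phi=\psi-\chi w$ and $\delta\chi=(\delta\varphi-\chi\,\delta G)G^{-1}$, and use $\psi Sw^\dagger=2\delta\varphi$. The result is $\chi(2\delta G-wSw^\dagger)=0$. By (\ref{Z}) and the independence of the entries of $\chi$,
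\begin{align}
&2C_t=cSc^\dagger.\label{Ct}
\end{align}
By Lemma~\ref{lem}, $c=C^{1/2}d$ with $d$ locally bounded on $\bar J_0$. Thus $|v^\dagger C_tv|\lesssim v^\dagger Cv$ for every $v$, and Gronwall's inequality shows that $\ker C$ is constant on $\bar J_0$.

We still have to integrate (\ref{evol}), although $P$ may depend on $t$. At $y=0$ write
\begin{align*}
&\varphi=\frac1{2\pi\ii}\oint\ee^{px}\hat\varphi(p,t)\,\dd p,\qquad\hat\varphi=b(p-P)^{-1}R.
\end{align*}
The contour lies in ${\rm Re}\,p>0$ and encloses the spectra of $P(t)$ for all $t$ in a given compact interval. Equation (\ref{evol}) says that $\oint\ee^{px}(\hat\varphi_t-\omega\hat\varphi)\,\dd p=0$ for all $x$. So the meromorphic function $\hat\varphi_t-\omega\hat\varphi$ has no pole inside the contour, and
\begin{align*}
&\partial_t\oint\exp\Big(px-\int_0^t\omega(p,s)\,\dd s\Big)\hat\varphi(p,t)\,\dd p=0.
\end{align*}
Hence $\varphi(t)=\exp\big(\int_0^t\omega(\partial_x,s)\dd s\big)\varphi(0)$. Together with (\ref{Ct}), this is (\ref{sol1}) on $\bar J_0$, with $b,P,R,C_0$ equal to their values at $t=0$.

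The operator $\exp\int_0^t\omega(\partial_x,s)\dd s$ and its inverse map each $\ee^{px}$ to a multiple of itself, and $\ker C$ is constant. The data are therefore irreducible on all of $\bar J_0$. Since irreducibility is an open condition, $J_0=J$.

\subsection{Bright and dark components}

It remains to solve (\ref{cond}) at fixed $t$. Take the $\alpha_l$ distinct and the $\kappa_l$ nonzero, and equip the space of rows $\mathbb C^M$ with the form $vSv'^\dagger$. Let $W$ be the span of the rows $\psi(x,0)$. Write $W=W_1\oplus W_0$ with $W_0=W\cap W^\perp$, and split $\psi=\psi_1+\nu$ accordingly.

The rows $\psi_1(x',0)$ span the nondegenerate space $W_1$, and their products with $\psi_1(x,0)$ equal $a(x-x')$. Hence $\psi_1(x,0)$ is a combination of the $\ee^{\ii\alpha_lx}$ with vector coefficients $\boldsymbol\rho_l$. Comparing exponents in (\ref{cond}) gives
\begin{align}
&\psi=\sum_l\boldsymbol\rho_l\,\ee^{\ii\theta_l}+\nu,\qquad\boldsymbol\rho_lS\boldsymbol\rho_j^\dagger=\kappa_l\delta_{lj},\qquad\nu(x,y)\in W_0.\label{nf}
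\end{align}
This holds for all $y$, because a bounded solution of $L_0\psi=0$ is determined by its values at $y=0$. The rows of $c$ lie in $W^\perp$.

The space $W_0$ is totally isotropic in the nondegenerate space $W_1^\perp$. By Witt's decomposition, $\mathbb C^M$ has an $S$-orthonormal basis consisting of
\begin{itemize}
\item the vectors $\boldsymbol\rho_l/|\kappa_l|^{1/2}$;
\item pairs $e_j^\pm$ of opposite sign, such that the vectors $e_j^++e_j^-$ span $W_0$;
\item a basis of a space $W_2$ with $W^\perp=W_0\oplus W_2$.
\end{itemize}
In this basis the components of $\Phi=\cT\psi+\chi c$ are, respectively, dark, equal in pairs, and bright. After ordering the basis by sign, the change of basis has the form $\Phi\mapsto\Phi U$ with $USU^\dagger=S$. It preserves (\ref{sw})--(\ref{lw}) even when $U$ depends on $t$. If $S=\pm I$, then $W_0=0$. This completes the proof of the main result.

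\begin{theorem}\label{th2}
Let $M\geq1$ and $\sigma_k=\pm1$ be arbitrary. Let $(u,\Phi)$ solve (\ref{sw})--(\ref{lw}) on $\mathbb R^2\times J$, with $\Phi$ admissible. Suppose that $u$ is given by (\ref{phi})--(\ref{gram}) for a $C^1$ family of Gram data that is irreducible at $t=0$. Then the following hold.
\begin{enumerate}
\item[(i)] The pair $(u,\Phi)$ is one of the solutions (\ref{sol1})--(\ref{sol2}) of Theorem~\ref{th1}, with $b,P,R,C_0$ equal to the data at $t=0$.
\item[(ii)] The spectral parameters occurring in $\varphi$, their multiplicities and the rank of $C$ do not depend on $t$.
\item[(iii)] For each $t$ there is a matrix $U$ with $USU^\dagger=S$ such that every component of $\Phi U$ is bright, or dark, or one of a pair of equal components with opposite signs $\sigma_k$. If all $\sigma_k$ agree, there are no such pairs.
\end{enumerate}
\end{theorem}

For $M=1$, the short wave is therefore at each instant either a bound state or a single dressed plane wave. No other bounded short wave keeps $u$ in the Gram class.

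Boundedness cannot be dropped. Take any $C^1$ family of Gram data, for instance one soliton with a varying $p(t)$, and put $\zeta=\cT\delta\varphi-\frac12\chi C_t$. Then $L_u\zeta=0$, and
\begin{align*}
&\partial_x\delta\log f=\partial_x\tr(G^{-1}\delta G)=\chi\zeta^\dagger+\zeta\chi^\dagger.
\end{align*}
Let $M=2N$, $S={\rm diag}(I,-I)$ and $\Phi=(\chi-\zeta,\chi+\zeta)$. Then $\Phi S\Phi^\dagger=-2\partial_x\delta\log f$, so (\ref{lw2}) holds. With unbounded short waves, every motion of the Gram data thus occurs in some solution.

\section{Conclusion}

We have classified the solutions of the multi-component Mel'nikov system that have bounded short waves and a long wave of Gram type. They are given by (\ref{sol1})--(\ref{sol2}) under the conditions (\ref{cond}). The dark components act on the long wave only through the dispersion relation (\ref{omega}), and the bright components only through the matrix $C$. Neither can move a spectral parameter. The mixed $N$-soliton solutions of Ref.~\cite{hc1} correspond to constant backgrounds and exponential bright amplitudes. In the full family, collisions of line solitons act on the bright amplitudes by the unitary map (\ref{coll}).

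The theorem assumes that the long wave is given by Gram data that depend differentiably on time and are irreducible at one instant. It makes no statement about long waves that contain radiation, or about stability.

\end{document}
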